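# Smoothness of Random Sign Hypersurfaces: Counting Points by Their Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $p_{n,d}$ that a form of degree $d$ in $n$ variables, with independent uniform $\pm1$ coefficients, defines a singular complex hypersurface. Browning and Sawin conjectured that $p_{n,d}\to0$ for fixed $n$, and Ono and Swaminathan recently proved the bound $O_n(d^{-1/2})$. We go beyond this in two ways.

- We allow the dimension to grow, and prove that $p_{n,d}\le Cd^{-cn}$ for all $n,d\ge3$. For each fixed degree we identify the exponential rate. For example, $p_{n,3}\sim\frac{32}{125}n^3(5/16)^n$.
- For fixed $n\ge3$, we show that $p_{n,d}=O_n(d^{-n-2})$, and we find the leading constant.

The proof adapts the counting approach to inverse Littlewood–Offord theory of Ferber, Jain, Luh and Samotij, as used by Jain for random matrices. The usual step of exposing a last row is unavailable here, and we replace it with an interpolation argument.

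## 1 Introduction

Let $f$ be a complex form of degree $d$ in $n$ variables. Its *singular locus* is
$$\operatorname{Sing}f:=\{x\in\mathbb P^{n-1}(\mathbb C):\nabla f(x)=0\}.$$
Let $f_{n,d}:=\sum_{|\alpha|=d}\xi_\alpha x^\alpha$, where the $\xi_\alpha$ are independent uniform signs. Our problem is to estimate
$$p_{n,d}:=\Pr(\operatorname{Sing}f_{n,d}\neq\emptyset),$$
the probability that the discriminant vanishes. Its two boundary cases have been studied extensively.

For $d=2$, it is a singularity problem for a random symmetric matrix. Costello, Tao and Vu [4] showed that a symmetric sign matrix is invertible with high probability, and Campos, Jenssen, Michelen and Sahasrabudhe [2] proved an exponential bound. For $n=2$, it is the problem of double roots of Littlewood polynomials. Peled, Sen and Zeitouni [15] showed that $p_{2,d}=O(d^{-2})$, with the main contribution coming from the roots $\pm1$.

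### 1.1 Smoothness of random hypersurfaces

Browning and Sawin [1] conjectured that $p_{n,d}\to0$ as $d\to\infty$ with $n$ fixed. Ono and Swaminathan [14] proved this, with the bound $O_n(d^{-1/2})$, by reduction modulo a prime. For systems of *independent* random equations there are related results of Kozma and Zeitouni [12] in fixed dimension, and of Nguyen [13] on real multiple roots.

We know of no earlier bound on $p_{n,d}$ when $d\ge3$ is fixed and $n$ grows, which is the regime analogous to the matrix problem. It presents two difficulties. First, there is only one more equation than there are unknowns, and any $n-1$ of the partial derivatives determine all but one coefficient of $f$. So no last equation can be exposed independently of the others. Second, $n-1$ of the equations may have $(d-1)^{n-1}$ common zeros, defined over number fields of exponentially large degree.

### 1.2 Our results

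Our main theorem holds for all $n,d\ge 3$ and allows an arbitrary deterministic shift.

**Theorem 1.1.** *There are absolute constants $C,c>0$ with the following property. Let $n,d\ge3$, let $F$ be any complex form of degree $d$ in $n$ variables, and let $2\le L\le n$. Then*
$$\Pr\big(F+f_{n,d}\text{ has a singular point with at least }L\text{ nonzero coordinates}\big)\le C^n(dL)^{-cn}.$$

Thus the singularity probability is governed by sparse points. For $x\in(\mathbb C^*)^m$, put
$$\sigma(x):=\Pr(\nabla f_{m,d}(x)=0),\qquad \rho(x):=\Pr(f_{m,d-1}(x)=0).$$
Let $\rho_d$ be the supremum of $\rho(x)$ over all $m$ and $x$ with $\sigma(x)>0$, or $0$ if there are none.

**Theorem 1.2.**

1. *For each fixed $d\ge3$, we have $p_{n,d}^{1/n}\to\rho_d$, and $\rho_d\le5/16$.*
2. *There are absolute constants $C,c>0$ such that $p_{n,d}\le Cd^{-cn}$ for all $n,d\ge3$.*
3. *We have $p_{n,3}=\left(\frac{32}{125}+o(1)\right)n^3(5/16)^n$.*
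4. *For each fixed $d\ge3$, a form with independent uniform $\{0,1\}$ coefficients is singular with probability $(1+o(1))n2^{-n}$.*

**Theorem 1.3.** *Fix $n\ge3$ and let $d\to\infty$. If $d\equiv3\pmod4$, or if $n=3$ and $d\equiv2\pmod4$, then*
$$p_{n,d}=(1+o(1))\,48\sqrt3\binom n3\Big(\frac2{\sqrt\pi}\Big)^nd^{-n-2}.$$
*In the remaining cases, $p_{n,d}=o(d^{-n-2})$.*

**Remark.** (1) Theorem 1.3 shows that Theorem 1.2(2) is optimal up to the constants.

(2) The proof gives more when $d\ge n^{10}$. Except with probability $O(\exp(-d^{1/5}))$, all ratios of nonzero coordinates of singular points are roots of unity.

(3) We treat only two-valued coefficients and exact singularity, and we do not evaluate $\rho_d$ for $d\ge4$.

**Discussion:** Our outline comes from Jain's work [10] on the least singular value of $M+N_n$. Following Tao and Vu, he divides vectors into *rich* and *poor* according to their concentration probability. Poor vectors are eliminated by exposing the last row. Rich vectors are counted, without any description of their structure, and then eliminated by a union bound.

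We treat rich points in the same way. For poor points, we show that revealing a small part of the coefficients confines the singular locus to a variety of large codimension and controlled degree (Proposition 2.7). The codimension gained pays for the equations that must be discarded to obtain independence. This step was suggested by degree reduction in the work of Guth and Katz [9], and by the bound of Ellenberg, Solymosi and Zahl [7] on tangencies of plane curves.

### 1.3 The counting problem for vectors of monomials

The idea behind the counting theorems of [8, 10] is that a vector with large concentration probability satisfies many additive relations, and that few vectors are compatible with a given list of relations. The same principle appears in the work of Kahn, Komlós and Szemerédi [11]. For concentration probability $\rho$, the count in [10] improves on $\rho^{-n}$ by a power of $n$ per coordinate. We need to save a power of $\rho$ per coordinate. This is possible because our vectors consist of monomials.

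Write $y^{(r)}$ for the vector of all monomials of degree $r$ evaluated at $y$. In the next statement, $e^{-h_t(a)}$ is the concentration probability of a vector $a$ under a lazy random walk, and $\lambda_t=h_t(1)$; see Definition 2.1.

**Theorem 1.4.** *Let $r\in\{1,2\}$, $m\ge1$, $t>0$ and $w\ge0$.*

1. *There is a random algebraic set $W\subseteq\mathbb C^m$, of degree at most $2^m$ and dimension at most $\lceil(2(w+1)/\lambda_t)^{1/r}\rceil$, such that*
$$\Pr(y\in W)\ge(2e^w)^{-m}\quad\text{whenever }h_t(y^{(r)})\le w.$$
2. *There is an absolute constant $C$ such that every $y\in\mathbb C^m$ satisfies*
$$h_t(y^{(r)})\le\tfrac34\,h_{5t^2}(y^{(2r)})+C.$$

Part 2 is a sum-product inequality. We derive it from an incidence bound, in the manner of Elekes [6].

**Organization:** Section 2 contains the anti-concentration and interpolation tools. Section 3 proves Theorem 1.1 for $d\ge n^{10}$, where rich points can be listed explicitly. Section 4 treats the remaining range. Section 5 deduces Theorems 1.2 and 1.3, and Section 6 proves Theorem 1.4.

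**Notation:** The letters $C,c$ denote positive absolute constants, which may change between lines. We write $x_S$ for the restriction of $x$ to $S\subseteq[n]$. The degree of an algebraic set is the sum of the degrees of its irreducible components. Writing $\xi_\alpha=2\epsilon_\alpha-1$, dividing by $2$ and changing $F$, we work in Sections 2–4 with
$$f=F+\sum_\alpha\epsilon_\alpha x^\alpha,\qquad\epsilon_\alpha\text{ independent and uniform in }\{0,1\}.$$

## 2 Preliminaries

### 2.1 Anti-concentration

**Definition 2.1.** Let $\zeta_t$ be the sum of a Poisson number, with mean $t/4$, of independent uniform signs. For a finite complex sequence $a=(a_i)$ and independent copies $\zeta_{t,i}$ of $\zeta_t$, put
$$h_t(a):=-\log\Pr\Big(\sum_i\zeta_{t,i}a_i=0\Big),\qquad\lambda_t:=-\log\Pr(\zeta_t=0).$$

We have $\lambda_t=\frac12\log t+O(1)$ for $t\ge1$. Let $\chi$ be a Haar random character of a finitely generated subgroup of $(\mathbb C,+)$ containing all the numbers under discussion. Put $\psi_\chi(a):=(1-\operatorname{Re}\chi(a))/4$. Then $\mathbb E_\zeta\,\chi(\zeta_ta)=e^{-t\psi_\chi(a)}$, so
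$$e^{-h_t(a)}=\mathbb E_\chi\exp\Big(-t\sum_i\psi_\chi(a_i)\Big).\tag{1}$$

**Lemma 2.2.**

1. *Every atom of $\sum\zeta_{t,i}a_i$ has mass at most $e^{-h_t(a)}$. Every atom of $\sum\epsilon_ia_i$ has mass at most $e^{-h_1(a)}$.*
2. *The quantity $h_t(a)$ is nondecreasing and concave in $t$, and it does not decrease when entries are appended to $a$. Moreover, $h_t(y^{(r)})$ is nondecreasing in $r\ge1$.*
3. *If $a$ has $N\ge1$ nonzero entries, then $\frac12\log N-C\le h_1(a)\le N$.*

*Proof.* Part 1 follows from Fourier inversion and the inequality $|1+\chi(a)|/2\le e^{-\psi_\chi(a)}$.

The first sentence of part 2 follows from (1) and Hölder's inequality. For the second, if $y_i\ne0$, then $y_iy^{(r)}$ is a subsequence of $y^{(r+1)}$, and $h_t$ is invariant under scaling.

For part 3, Hölder's inequality in (1) gives $h_1(a)\ge\lambda_N$. The event that all $N$ relevant coefficients vanish gives $h_1(a)\le N\lambda_1\le N$. ∎

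The next lemma serves as a union bound over an algebraic set.

**Lemma 2.3.** *Let $S\subseteq T\subseteq[n]$ and $0\le u\le v$. Let $\mathcal X\subseteq\mathbb C^n$ consist of points satisfying*
$$h_1(x_S^{(d-1)})\ge u,\qquad h_1(x_T^{(d-1)})\ge v.\tag{2}$$
*For every algebraic set $W\subseteq\mathbb C^n$ of dimension at most $j$,*
$$\Pr(\exists x\in W\cap\mathcal X:\nabla f(x)=0)\le2^nd^j\deg W\cdot e^{-(n-|T|-j)v-(|T|-|S|)u}.$$
*If $S=T$, this also holds conditionally on all coefficients other than those of the monomials having degree $d-1$ in $x_S$.*

*Proof.* List the derivatives $\partial_if$ with $i\notin T$, followed by those with $i\in T\setminus S$, as $G_1,\dots,G_m$.

For $i\notin T$, the monomials $x_ix_T^\beta$ contribute to no earlier derivative in the list. For $i\in T\setminus S$, the same is true of the monomials $x_ix_S^\beta$. By Lemma 2.2, for $x\in\mathcal X$ we therefore have $\Pr(G_l(x)=0\mid G_1,\dots,G_{l-1})\le\pi_l$. Here $\pi_l=e^{-v}$ in the first group and $\pi_l=e^{-u}$ in the second.

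We claim that the probability of a common zero in $W\cap\mathcal X$ is at most
$$\deg W\sum_{J\subseteq[m],\,|J|\le j}d^{|J|}\prod_{l\notin J}\pi_l.$$
We induct on $m$, and may assume that $W$ is irreducible and meets $\mathcal X$. Then $G_1$ vanishes identically on $W$ with probability at most $\pi_1$, which accounts for the terms with $1\notin J$. Otherwise, by Bézout's inequality, $W\cap\{G_1=0\}$ has smaller dimension and degree at most $d\deg W$. This accounts for the terms with $1\in J$.

Finally, there are at most $2^n$ terms, each at most $d^je^{jv}\prod_l\pi_l$. ∎

### 2.2 Confining the singular locus

Let $A\ge1$ be an integer and let $k=2^A$. Let $X\subseteq\mathbb P^{n-1}$ be irreducible of dimension $j$, with homogeneous coordinate ring $R=\bigoplus R_i$. Let $\mathbb K$ be the fraction field of $R$. Some $j+1$ of the coordinates $x_i\in\mathbb K$ are algebraically independent over $\mathbb C$.

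We use two bounds on the Hilbert function:
$$\dim R_i\le\deg X\binom{i+j}j,\qquad\dim R_{di}\le d^{\,n-1}\dim R_i.\tag{3}$$
The first is Chardin's theorem [3]. For the second, $R$ has a monomial basis closed under division. Counting the pairs $(x^\beta,x^\beta x_l)$ in this basis with weight $\beta_l+1$ gives $(i+1)\dim R_{i+1}\le(i+n)\dim R_i$. Hence $\dim R_i/\binom{i+n-1}{n-1}$ is nonincreasing, which implies the bound.

**Definition 2.4.** Let $\mathcal B$ be a set of $nA$ monomials of degree $d$. Form the matrix $\big((\nabla g)^\beta\big)$, whose rows are indexed by the $k^n$ subset sums $g$ of $\mathcal B$ and whose columns are indexed by the multi-indices with $|\beta|\le nk$. We call $\mathcal B$ a *grid for $X$* if the rows are linearly independent over $\mathbb K$.

**Lemma 2.5.** *Suppose that the coordinates $x_I$ are algebraically independent in $\mathbb K$, and let $i_0\in I$. Suppose that $\mathcal B$ consists of:*

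- *for each $i\notin I$, exactly $A$ monomials of the form $x_ix_I^\beta$ (the outer monomials);*
- *$A|I|$ monomials $x_I^\alpha$ (the inner monomials) such that, for some $\omega\in\mathbb F_k^I$, the vectors $\omega^\alpha\big(1,(\alpha_i)_{i\in I\setminus\{i_0\}}\big)$ form an $\mathbb F_2$-basis of $\mathbb F_k^{|I|}$.*

*Then $\mathcal B$ is a grid for $X$.*

*Proof.* For each subset sum $g$, we need a polynomial over $\mathbb K$ of degree at most $nk$ that is nonzero at $\nabla g$ and vanishes at all the other gradients.

For $i\notin I$, the derivative $\partial_ig$ takes $k$ distinct values, and it determines which outer monomials divisible by $x_i$ occur in $g$. A product of Lagrange polynomials, of total degree at most $(n-|I|)k$, therefore isolates the sums with a given outer part. After a translation, it remains to separate the inner sums in degree at most $|I|k$.

For an inner sum, $\Phi(g):=\big(g,(x_i\partial_ig)_{i\in I\setminus\{i_0\}}\big)$ is a $\mathbb K$-linear function of $\nabla g$, by Euler's identity. Consider the square matrix $(\Phi(g)^\beta)$ with $0\le\beta_i<k$. Its entries lie in $\mathbb Z[x_I]$.

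Under the homomorphism $\mathbb Z[x_I]\to\mathbb F_k$ sending $x_I$ to $\omega$, the vectors $\Phi(g)$ run once through $\mathbb F_k^{|I|}$. The matrix thus becomes a tensor product of invertible Vandermonde matrices. Its determinant is therefore nonzero in $\mathbb Z[x_I]\subseteq\mathbb K$. ∎

**Lemma 2.6.** *Let $g$ be a uniform subset sum of a grid for $X$. Let $G$ be an independent random form of degree $d$ taking finitely many values. There are nonzero elements $Q_g\in R_{dnk}$, depending only on $g$, such that*
$$\Pr\big(X\cap\operatorname{Sing}(g+G)\not\subseteq\{Q_g=0\}\big)\le(Cd^2)^nA\,k^{j-n}\deg X.$$

*Proof.* Put $D=nk$ and $H=\dim R_{dD}$. For each $g$, choose a nonzero $Q_g\in R_{dD}$ minimizing
$$\tau_g:=\Pr\nolimits_G\big(X\cap\operatorname{Sing}(g+G)\not\subseteq\{Q_g=0\}\big).$$
Fix $\tau\in(0,1]$. Let $G_1,\dots,G_M$ be independent copies of $G$, where $M=\lceil2H/\tau\rceil$. Call $g$ *saturated* if no nonzero element of $R_{dD}$ vanishes on all the sets $X\cap\operatorname{Sing}(g+G_i)$.

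Suppose that $\tau_g\ge\tau$, and expose the $G_i$ in order. While the space of elements vanishing on the sets seen so far is nonzero, each sample lowers its dimension with probability at least $\tau$. The expected number of samples needed to reach dimension zero is at most $H/\tau$. So $g$ is saturated with probability at least $1/2$.

Now fix any $G_1,\dots,G_M$, and let $\Sigma$ be the set of saturated sums. Since we have a grid, there are $|\Sigma|$ multi-indices $\beta$ with $|\beta|\le D$ for which the square matrix $((\nabla g)^\beta)_{g\in\Sigma,\beta}$ is invertible. For these $\beta$, consider the $\mathbb C$-linear map
$$\bigoplus_\beta R_{dD-(d-1)|\beta|}\longrightarrow (R_{dD})^M,\qquad(r_\beta)\longmapsto\Big(\sum_\beta r_\beta(-\nabla G_i)^\beta\Big)_{i\le M}.$$

Let $(r_\beta)$ lie in its kernel, and let $g\in\Sigma$. At a singular point of $g+G_i$ we have $\nabla g=-\nabla G_i$. Hence $\sum_\beta r_\beta(\nabla g)^\beta$ vanishes on every $X\cap\operatorname{Sing}(g+G_i)$, and it is zero by saturation. This holds for all $g\in\Sigma$, so invertibility gives $(r_\beta)=0$.

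The map is thus injective. Each summand of its domain has dimension at least $\dim R_D$, because $R$ is a domain. By (3), $|\Sigma|\le Md^{n-1}$.

Taking expectations gives
$$\#\{g:\tau_g\ge\tau\}\le2Md^{n-1}\le6Hd^{n-1}/\tau.$$
The $l$-th largest $\tau_g$ is therefore at most $6Hd^{n-1}/l$, and so $\mathbb E\tau_g\le6Hd^{n-1}(1+nA)k^{-n}$. Finally, (3) gives $H\le e^n(2dk)^j\deg X$. ∎

Let $\mathcal R$ be a set of *reserved* monomials, and let $1\le\kappa\le n-1$. Suppose that irreducible varieties $X_0,\dots,X_{\kappa-1}$ are presented one at a time, with $X_l$ of codimension $l$. We say that *grids are available to depth $\kappa$* if we can always respond to each with a grid, so that these grids are disjoint from each other and from $\mathcal R$.

**Proposition 2.7.** *Suppose that grids are available to depth $\kappa$. Then there is an algebraic set $W\subseteq\mathbb P^{n-1}$ of codimension $\kappa$ and degree at most $(dnk)^\kappa$, determined by the non-reserved coefficients, such that*
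$$\Pr(\operatorname{Sing}f\not\subseteq W)\le\kappa(dn)^\kappa(Cd^2)^nA/k.$$

*Proof.* We build a tree of irreducible varieties with root $\mathbb P^{n-1}$. A node $X$ at depth $l<\kappa$ has codimension $l$ and is determined by the coefficients in the grids of its ancestors.

Condition on these coefficients only, and choose a grid for $X$. Write $f=g+G$, where $g$ is the random part of $f$ on this grid, and apply Lemma 2.6. The children of $X$ are the components of $X\cap\{Q_g=0\}$. Their degrees sum to at most $dnk\deg X$. Let $W$ be the union of the nodes at depth $\kappa$.

For a node $X$ at depth $l$, consider the conditional probability that some singular point on $X$ lies in none of the depth-$\kappa$ nodes below $X$. By downward induction, it is at most $\eta_l\deg X$, where
$$\eta_\kappa=0,\qquad\eta_l=(Cd^2)^nAk^{-1-l}+dnk\,\eta_{l+1}.$$
Solving for $\eta_0$ gives the result. ∎

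## 3 Warm-up: proof of Theorem 1.1 in large degree

Let $x$ have at least two nonzero coordinates. Let $q(x)\in\mathbb N\cup\{\infty\}$ be the largest multiplicative order of a ratio of two of them. We write $\varphi$ for Euler's function.

**Proposition 3.1.** *Let $n\ge3$, and let $d\ge n^{10}$ exceed a suitable absolute constant. For every $q_0\ge1$,*
$$\Pr(\exists x\in\operatorname{Sing}f:q(x)\ge q_0)\le\exp(-d^{1/5})+\sum_{q_0\le q\le\sqrt d}d^{-\varphi(q)n/20}.$$

Since $L\le n\le d$, taking $q_0=1$ proves Theorem 1.1 in this range.

*Proof.* **Confinement.** Put $A=\lceil d^{1/4}\rceil$, and reserve all monomials $x_a^ex_b^{d-e}$ with $a\ne b$ and $d/3\le e\le2d/3$. At depth $l\le n-2$, choose two algebraically independent coordinates $x_a,x_b$. Let $E_l$ be the set of integers in $[2+2Al,\,2+2A(l+1))$. As inner monomials take $x_a^ex_b^{d-e}$ for $e\in E_l$. As outer monomials take $x_ix_a^ex_b^{d-1-e}$ for the first $A$ values $e\in E_l$.

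Let $\omega$ generate $\mathbb F_k^*$. An $\mathbb F_2$-dependence among the vectors $\omega^e(1,e)$, $e\in E_l$, would give a nonzero polynomial over $\mathbb F_2$ of degree less than $2A$ with a double root at $\omega$. This is impossible, since the minimal polynomial of $\omega$ is separable of degree $A$. So Lemma 2.5 applies, with $i_0=b$.

In each monomial of this grid, the second largest exponent lies in $E_l$ and is less than $d/3$. Hence the grids are disjoint and avoid the reserved monomials. By Proposition 2.7, except with probability $\frac12\exp(-d^{1/5})$, the singular locus lies in a set $W$ of at most $(dnk)^n\le2^{2d^{0.35}}$ points. This set is independent of the reserved coefficients.

**Points with $q(x)>\sqrt d$.** Let $\gamma=x_a/x_b$ have order $q(x)$. We claim that, among the powers $\gamma^e$ with $d/3\le e\le2d/3$, some $\lceil d^{0.45}\rceil$ have distinct subset sums.

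If $[\mathbb Q(\gamma):\mathbb Q]\ge d^{0.45}$, take consecutive powers. This covers all roots of unity of order greater than $\sqrt d$. If $\gamma$ is not an algebraic integer, any powers will do.

In the remaining case we use Dobrowolski's theorem [5]. It implies that a nonzero algebraic integer of degree $r$, other than a root of unity, has a conjugate of modulus at least $\exp(c/(r\log^33r))$. For that conjugate of $\gamma$, powers spaced $\lceil\sqrt d\rceil$ apart grow by a factor of at least $2$. This proves the claim.

It follows that $f(x)=0$ has conditional probability at most $2^{-d^{0.45}}$. A union bound over $W$ eliminates these points.

**Points with $q(x)=q\le\sqrt d$.** There are at most $(q^2+1)^n\le d^{\varphi(q)n/60}$ such points. Fix one, and let $\gamma=x_a/x_b$ have order $q$, with $a\neq b$.

For $i\ne a,b$, the monomials $x_ix_a^ex_b^{d-1-e}$ contribute a nonzero multiple of $\sum_{e<d}\epsilon_{i,e}\gamma^e$ to $\partial_if(x)$. Group the terms by $e\bmod q$. The first $\varphi(q)$ powers of $\gamma$ are linearly independent over $\mathbb Q$, and each is multiplied by a binomial variable with atoms at most $d^{-1/5}$.

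These contributions are independent for the $n-2\ge n/3$ values of $i$. So $x$ is singular with probability at most $d^{-\varphi(q)n/15}$. Summing over $x$ and $q$ finishes the proof. ∎

## 4 Proof of Theorem 1.1

### 4.1 Rich and poor points

Finitely many pairs $(n,d)$ can be absorbed into the constant $C$. By Section 3, we may therefore assume that $n$ is large and $d\le n^{10}$. Put
$$s:=\lceil n^{0.7}\rceil,\qquad K:=\begin{cases}10^{-8}\log n,&d\in\{3,4\},\\ \log^2n,&d\ge5.\end{cases}$$
Call $x$ *poor* if $h_1(x_S^{(d-1)})\ge4Kn$ for some set $S$ of size $s$, and *rich* otherwise. Theorem 1.1 follows from the next two propositions.

**Proposition 4.1.** *The probability that $f$ has a poor singular point is at most $(Cd^2)^n2^{-Kn/5}$.*

**Proposition 4.2.** *The probability that $f$ has a rich singular point with at least $L\ge2$ nonzero coordinates is at most $C^n(dL)^{-cn}$.*

### 4.2 Eliminating poor points

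We need grids with $A$ of order $Kn$. They come from the following lemma.

Let $M,N\ge3$ be odd. For $a\in\mathbb Z/M$ and $b\in\mathbb Z/N$, take distinct variables $y_a,y'_a,z_b,z'_b$. Give them the respective *colours*
$$(a,0),\quad(a,1),\quad(0,b),\quad(1,b)\ \in\ \mathbb Z/M\times\mathbb Z/N.$$
The colour of a monomial is the sum of the colours of its factors.

**Lemma 4.3.** *Fix a colour. The exponent vectors of the cubic monomials of that colour having a factor $y_a$ or $y'_a$ span $\mathbb F_2^{2M+2N}$.*

*Proof.* Let the colour be $(\sigma,\tau)$. Let $\theta$ be an $\mathbb F_2$-valued function on the variables that is orthogonal to all these vectors.

Since $2$ is invertible modulo $M$ and $N$, there are monomials of colour $(\sigma,\tau)$ of each of the shapes $y_\sigma z_b^2$, $y'_\sigma z_b^2$, $z_\tau y_a^2$ and $z'_\tau y_a^2$. Hence $\theta$ vanishes at $y_\sigma,y'_\sigma,z_\tau,z'_\tau$.

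Comparing $y_\sigma z_bz_{\tau-b}$ with $y'_\sigma z_{b-1}z_{\tau-b}$ gives $\theta(z_b)=\theta(z_{b-1})$. So $\theta(z_b)=0$ for all $b$, and symmetrically $\theta(y_a)=0$ for all $a$. The monomials $y'_ay_{\sigma-a}z_{\tau-1}$ and $z'_bz_{\tau-b}y_{\sigma-1}$ now show that $\theta=0$. ∎

*Proof of Proposition 4.1.* At the cost of a factor $2^n$, fix the set $S$ witnessing poorness. Reserve the monomials of degree $d-1$ in $x_S$.

**Parameters.** Let $N$ be the power of $3$ in $(n/12,n/4]$. Choose a power $M\ge5$ of $5$ such that
$$A:=4MN/15\in[Kn/5,\,Kn].$$
Then $M\le45K$. Since $2$ is a primitive root modulo every power of $3$ and every power of $5$, its order modulo $MN$ is $A$. So there is an injective homomorphism $\omega:\mathbb Z/M\times\mathbb Z/N\to\mathbb F_k^*$ whose image spans $\mathbb F_k$ over $\mathbb F_2$. Fix $A$ colours whose images form a basis.

**Grids.** We show that grids are available to depth $2s$. Partition $[n]\setminus S$ into sets $U,V,V'$, each of size at least $0.3n$. At depth $l<2s$, there is an algebraically independent set of $n-l$ coordinates. From it, choose:

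- the $z_b$ in $V$;
- the $z'_b$ in $V'$;
- the $y_a,y'_a$ in a set $J_l\subseteq U$ of size $2M$, disjoint from $J_0,\dots,J_{l-1}$.

There is room for these choices because $sM=o(n)$. Let $I$ be the set of chosen coordinates, and let $i_0$ be the index of $y_0$.

For each of the $A$ fixed colours, Lemma 4.3 supplies $|I|$ cubic monomials $\mu$ whose exponent vectors form a basis modulo $2$. The inner monomials are the products $y_0^{d-3}\mu$. To verify the hypothesis of Lemma 2.5, specialize each variable to the image of its colour under $\omega$. Since $\mu$ has odd degree, the vector $(1,(\mu_i)_{i\ne i_0})$ is the image of its exponent vector under a fixed invertible map over $\mathbb F_2$. Thus the vectors in Lemma 2.5 form a basis.

For $i\notin I$, take as outer monomials $A$ of the $MN$ monomials
$$x_iy_0^{d-3}y_az'_b\quad\text{if }i\in J_0\cup\dots\cup J_{l-1},\qquad x_iy_0^{d-3}y_az_b\quad\text{otherwise}.$$

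No monomial of this grid is reserved, since each has degree at most $1$ in $x_S$. Suppose that a monomial belongs to the grids at depths $l'<l$. It has factors in both $J_{l'}$ and $J_l$, so it is outer in both grids. The rule at depth $l$ gives it a factor in $V'$, whereas the rule at depth $l'$ gives it none. Hence the grids are disjoint.

**Union bound.** By Proposition 2.7, except with probability $(Cd^2)^n2^{-Kn/5}$, the singular locus lies in a set $W$ of codimension $2s$ and degree at most $(dnk)^{2s}$. Condition on the non-reserved coefficients. Apply Lemma 2.3 to the affine cone over $W$, with $T=S$ and $j=n-2s$. The probability that $W$ contains a singular point whose poorness is witnessed by $S$ is at most
$$(2d)^n(dnk)^{2s}e^{-4Kns}\le e^{-Kns}.\qquad∎$$

### 4.3 Eliminating rich points

We first combine the counting theorem with Lemma 2.3.

**Lemma 4.4.** *Let $r\in\{1,2\}$, and partition $[n]$ into $p$ blocks. Let $\mathcal X$ be as in Lemma 2.3, and suppose also that $h_t(x_B^{(r)})\le w$ for every $x\in\mathcal X$ and every block $B$. Put $j=p\lceil(2(w+1)/\lambda_t)^{1/r}\rceil$. Then*
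$$\Pr(\exists x\in\mathcal X:\nabla f(x)=0)\le8^nd^j\exp\big(nw-(n-|T|-j)v-(|T|-|S|)u\big).$$

*Proof.* For each block, sample a set from Theorem 1.4(1), independently of the other blocks and of $f$. Their product $W$ has dimension at most $j$ and degree at most $2^n$. It contains each given point of $\mathcal X$ with probability at least $(2e^w)^{-n}$.

The probability in question is therefore at most $(2e^w)^n$ times the probability of a singular point in $W\cap\mathcal X$. Now condition on $W$ and apply Lemma 2.3. ∎

*Proof of Proposition 4.2 for $d\ge5$.* Choose a set $T$ of size $s$ maximizing $h_1(x_T^{(d-1)})$, and let $v$ be the integer part of the maximum. Then $v\le4Kn$. At the cost of a factor $C^n$, fix $T$ and $v$.

Some set of size $s$ contains at least $\min(L,s)\ge2$ nonzero coordinates. These give at least $\max(d,\min(L,s))$ nonzero monomials of degree $d-1$. Hence $v\ge c\log(dL)-C$.

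Partition $[n]$ into at most $2n^{0.3}$ blocks of size at most $s$. As $d-1\ge4$, Theorem 1.4(2) gives
$$h_{1/3}(x_B^{(2)})\le w:=\tfrac34v+C$$
for each block. Apply Lemma 4.4 with $r=2$ and $S=T$. Here $j=O(n^{0.8}\log n)$, so $d^j=e^{o(n)}$. The resulting bound is $C^ne^{-vn/5}\le C^n(dL)^{-cn}$. ∎

For $d\in\{3,4\}$, the sum-product inequality supplies only linear relations. When the concentration probability is exponentially small, these relations need large coefficients. This leads to two additional cases.

*Proof of Proposition 4.2 for $d\in\{3,4\}$.* Choose $S$ of size $s$ maximizing $h_{1/2}(x_S^{(2)})$, and let $u$ be the integer part of the maximum. Next choose $T\supseteq S$ of size $\lfloor n/50\rfloor$ maximizing $h_1(x_T^{(2)})$, and let $v$ be the integer part of this maximum. By Lemma 2.2, condition (2) holds, and
$$u\le4Kn,\qquad u\le v\le n^2,\qquad v\ge\tfrac12\log L-C.$$
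At the cost of a factor $C^n$, fix $S,T,u,v$.

Let $\delta>0$ be a small absolute constant. In the first two cases below, we partition $[n]$ into $100$ nearly equal blocks $B$. By the choice of $T$, each satisfies $h_1(x_{B\cup S}^{(2)})\le v+1$.

**Case 1: $v\le\delta n$.** By Theorem 1.4(2), we may apply Lemma 4.4 with $r=1$, $t=1/3$ and $w=\frac34v+C$. If $\delta$ is small enough, then $j\le n/100$. The bound is $C^ne^{-vn/5}$, which suffices.

**Case 2: $\delta n<v\le u+n^{0.9}$.** The function $t\mapsto h_t(x_{B\cup S}^{(2)})$ is concave. It is at least $u$ at $t=1/2$ and at most $v+1$ at $t=1$. Its slope beyond $1$ is therefore $O(n^{0.9})$.

Taking $t=n^{0.01}$, we obtain $h_{5t^2}(x_B^{(2)})\le v+O(n^{0.92})$. By Theorem 1.4(2),
$$h_t(x_B)\le w:=0.76v.$$
Now $w+1\le4Kn$ and $\lambda_t\ge0.004\log n$. With $r=1$, our choice of $K$ again gives $j\le n/100$. Lemma 4.4 yields the bound $C^ne^{-vn/5}$.

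**Case 3: $v>u+n^{0.9}$.** Condition (2) remains true if we lower $v$ to $u+n^{0.9}$, and we do so. Use at most $2n^{0.3}$ blocks of size at most $s$. By the choice of $S$, Lemma 4.4 applies with $r=2$, $t=1/2$ and $w=u+1$.

Here $j=O(n^{0.8}\log n)$ and $u,v=O(n\log n)$. The exponent in Lemma 4.4 is therefore
$$n+su+jv-(n-|T|)n^{0.9}\le-\tfrac12n^{1.9}.$$
This completes the proof of the proposition, and hence of Theorem 1.1. ∎

## 5 Proofs of Theorems 1.2 and 1.3

We return to sign coefficients. For $n\ge3$, every singular point of a sign form has at least three nonzero coordinates.

Indeed, a sign form does not vanish at a coordinate point. Suppose that it is singular at $(\gamma,1,0,\dots,0)$. The equations $f=\partial_3f=0$ make $\gamma$ a common root of two sign polynomials, of degrees $d$ and $d-1$. Their reductions modulo $2$ are $1+X+\dots+X^d$ and $1+X+\dots+X^{d-1}$, which are coprime. So their resultant is odd, a contradiction.

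We call a point a *sign point* if it has exactly three nonzero coordinates and these are equal up to sign. There are $4\binom n3$ sign points, and by symmetry they are equally likely to be singular.

### 5.1 Fixed degree

We use the Erdős–Littlewood–Offord inequality: a random signed sum of $N$ nonzero complex numbers has atoms of mass at most $\binom N{\lfloor N/2\rfloor}2^{-N}$. For even $N$, equality requires the numbers to be equal up to sign. Both statements follow from Sperner's theorem and its equality case, after a generic projection to $\mathbb R$.

*Proof of Theorem 1.2.* Pad $x\in(\mathbb C^*)^m$ with $n-m$ zeros. The resulting point is singular with probability exactly $\sigma(x)\rho(x)^{n-m}$.

This event depends on $x$ only through two finite sets: the sign forms of degree $d$ in $m$ variables that are singular at $x$, and those of degree $d-1$ that vanish at $x$. So each support of size $m$ gives only $O_{m,d}(1)$ distinct events. Given $\varepsilon>0$, Theorem 1.1 provides a constant $L$ such that supports of size at least $L$ contribute at most $\varepsilon^n$.

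(1) It follows that $p_{n,d}\le O(n^L)\rho_d^{n-L}+\varepsilon^n$. Fixing a single $x$ gives the matching lower bound on the rate. If $\sigma(x)\rho(x)>0$, then $m\ge3$, so $f_{m,d-1}(x)$ has at least six nonzero terms. Hence $\rho_d\le5/16$.

(2) For $d$ above an absolute constant, apply Theorem 1.1 with $L=2$. For the remaining degrees, apply part (1).

(3) Let $d=3$. If $m\ge4$, then $\rho(x)\le\binom{10}52^{-10}<5/16$. If $m=3$, then $\rho(x)=5/16$ exactly at sign points. So all other points contribute an exponentially smaller amount.

At two distinct sign points, a random quadratic form vanishes simultaneously with probability strictly less than $5/16$. Applying this to the derivatives in the variables outside both supports shows that pairs of sign points are also negligible. Therefore
$$p_{n,3}\sim4\binom n3\,\sigma(1,1,1)\,(5/16)^{n-3}.$$

It remains to count the ternary sign cubics singular at $(1,1,1)$. Up to an overall sign, such a cubic is $\sum a_ix_i^3+\sum_{i\ne j}b_{ij}x_i^2x_j+x_1x_2x_3$. Put $u_i=\frac12\sum_jb_{ij}$ and $v_i=\frac12\sum_jb_{ji}$. The equations $3a_i+4u_i+2v_i+1=0$ determine $a_i$, and they are solvable exactly when
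$$(u_i,v_i)\in\{(-1,0),(0,1),(1,-1)\}.$$
Since $\sum(u_i-v_i)=0$, exactly one index has type $(1,-1)$. If it is $1$, then $b_{12}=b_{13}=1$ and $b_{21}=b_{31}=-1$. The other two conditions then say that $b_{23}=b_{32}$.

There are thus $2\cdot3\cdot2=12$ such cubics. Substituting $\sigma(1,1,1)=12/2^{10}$ gives the stated formula.

(4) The same reduction to bounded supports applies to $\{0,1\}$ coefficients. The $n$ coordinate points are singular independently, each with probability $2^{-n}$. For a support of size $m\ge2$, each of the other $n-m$ derivatives has at least three nonzero terms, so it vanishes with probability at most $3/8$. ∎

### 5.2 Fixed dimension

We need a local limit estimate. Fix $r$, and let $\Omega\subseteq[0,d]^r\cap\mathbb Z^r$ contain a lattice cube whose side is at least a constant times $d$. Let
$$Y=\sum_{\beta\in\Omega}\epsilon_\beta(1,\beta)\in\mathbb Z^{r+1},$$
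and let $\|\cdot\|$ denote distance to the nearest integer.

Comparing points of the cube along coordinate lines shows that the average of $\|\theta_0+\theta\cdot\beta\|^2$ is at least a constant times $\min(1,d^2\|\theta_i\|^2)$, for each $i\ge1$. The triangle inequality then controls $\|\theta_0\|$ as well. Since $|\cos\pi y|\le e^{-2\|y\|^2}$, there is a constant $c'>0$ such that
$$\big|\mathbb Ee^{2\pi i(\theta_0,\theta)\cdot Y}\big|\le\exp\Big(-c'd^r\min\Big\{1,\ \|\theta_0\|^2+d^2\sum_{i\ge1}\|\theta_i\|^2\Big\}\Big).$$
Fourier inversion gives
$$\sup_y\Pr(Y=y)=O(d^{-r(r+3)/2}).\tag{4}$$
Rescale $\theta_0$ by $d^{r/2}$ and the other variables by $d^{r/2+1}$. Taylor expansion and dominated convergence then give
$$\Pr(Y=\mathbb EY)\sim(2\pi)^{-(r+1)/2}(\det\operatorname{Cov}Y)^{-1/2}\quad\text{if }\mathbb EY\in\mathbb Z^{r+1}.\tag{5}$$

*Proof of Theorem 1.3.* By Proposition 3.1, up to an error $O(d^{-2n})$ we need only consider a fixed finite set of points, whose nonzero coordinates are roots of unity.

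Let $x$ be such a point, supported on $[m]$, with $m\ge3$ and $x_m=1$. Each derivative $\partial_if(x)$ with $i>m$ vanishes independently with probability $O(1/d)$. The remaining equations, which are independent of these, read
$$\sum_{\alpha\in\mathbb Z_{\ge0}^m,\ |\alpha|=d}\xi_\alpha x^\alpha\alpha=0.\tag{6}$$

Let $q$ be a common order of the nonzero coordinates. On a residue class of $\alpha$ modulo $q$, the value $x^\alpha$ is constant. Applying (4) to one such class, with $r=m-1$, shows that each point with $m\ge4$ contributes $O(d^{-n-5})$.

Suppose that $m=3$ and $x$ is not real. There are two classes on which the values of $x^\alpha$ are linearly independent over $\mathbb Q$. Then (6) has probability $O(d^{-10})$, and $x$ contributes $O(d^{-n-7})$.

Only sign points remain, and each contributes $O(d^{-n-2})$. Pairs of distinct sign points $x,x'$ are negligible, for the following reasons.

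- If the supports agree, the equations (6) split into two independent systems, according to the sign of $x^\alpha/x'^\alpha$. They hold with probability $O(d^{-10})$.
- If the supports differ, $f(x')$ involves at least $cd^2$ coefficients that do not occur in $\nabla f(x)$. This gives an additional factor $O(1/d)$.

Now take $x=(1,1,1,0,\dots,0)$. Equation (6) says that $Y=\mathbb EY$ for the triangle $\Omega=\{\beta_1+\beta_2\le d\}$. Here
$$\mathbb EY=\frac12\left(\binom{d+2}2,\binom{d+2}3,\binom{d+2}3\right),$$
which is integral exactly when $d\equiv2,3\pmod4$.

A uniform point of the standard triangle has coordinate variances $1/18$ and covariance $-1/36$. So $\det\operatorname{Cov}Y\sim(d^2/8)^3d^4/432$. By (5), in these residue classes (6) has probability asymptotic to $96\sqrt3\,\pi^{-3/2}d^{-5}$.

Each of the other $n-3$ derivatives is a sum of $\binom{d+1}2$ signs. It can vanish only if $d\equiv0,3\pmod4$, and then it does so with probability asymptotic to $2/(\sqrt\pi d)$. Multiplying these probabilities by $4\binom n3$ proves the theorem. ∎

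## 6 Proof of Theorem 1.4

The first step proves part 1, and the other two prove part 2.

**Step 1: Cutting by random relations.** Let $j=\lceil(2(w+1)/\lambda_t)^{1/r}\rceil$. We may assume that $j<m$. Let $q_1,q_2,\dots$ be independent forms of degree $r$ whose coefficients are independent copies of $\zeta_t$.

Put $W_0=\mathbb C^m$. Let $W_i$ be the union of the sets $Z\cap\{q_i=0\}$, over the components $Z$ of $W_{i-1}$ on which $q_i$ does not vanish identically. Every component of $W_i$ has dimension $m-i$, and $\deg W_i\le2^i$.

Suppose that $h_t(y^{(r)})\le w$, that $i\le m-j$, and that $y$ lies on a component $Z$ of $W_{i-1}$. Some $j$ coordinates are algebraically independent on $Z$. Hence at least $j^r/2$ monomials of degree $r$ are linearly independent on $Z$. Conditioning on the other coefficients gives
$$\Pr(q_i|_Z\equiv0)\le e^{-\lambda_tj^r/2}\le e^{-w-1}.$$
On the other hand, $\Pr(q_i(y)=0)\ge e^{-w}$. So $y\in W_i$ with conditional probability at least $e^{-w}/2$. We may therefore take $W=W_{m-j}$.

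**Step 2: Passing to products of independent sums.** Put $a=y^{(r)}$. Let $\ell,\ell'$ and $\ell_i,\ell'_i$, for $i=1,2,3$, be independent copies of $\sum\zeta_{t,p}a_p$. Fix a character $\chi$. For each index $q$,
$$\mathbb E\,\psi_\chi(\ell a_q)=\frac14\Big(1-e^{-t\sum_p\psi_\chi(a_pa_q)}\Big)\le\frac t4\sum_p\psi_\chi(a_pa_q).$$
Averaging first over $\ell'$ and then using Jensen's inequality, we obtain
$$\mathbb E\,\chi(\ell\ell')=\mathbb E\exp\Big(-t\sum_q\psi_\chi(\ell a_q)\Big)\ge\exp\Big(-\frac{t^2}4\sum_{p,q}\psi_\chi(a_pa_q)\Big).$$

Each monomial of degree $2r$ arises from at most six ordered pairs $(p,q)$. Cube the last inequality and average over $\chi$. Since $18/4\le5$, formula (1) gives
$$\Pr(\ell_1\ell'_1+\ell_2\ell'_2+\ell_3\ell'_3=0)\ge\exp\big(-h_{5t^2}(y^{(2r)})\big).\tag{7}$$

**Step 3: Applying the incidence bound.** Let $\varrho=e^{-h_t(a)}$ be the largest atom of $\ell$. We show that the left side of (7) is at most $C\varrho^{4/3}$.

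Every atom of $\ell_1\ell'_1$ has mass at most $2\varrho$. So the outcomes with $\ell_2=0$ or $\ell'_3=0$ contribute at most $4\varrho^2$.

Now condition on nonzero values of $\ell_2$ and $\ell'_3$. The equation in (7) says that the point $(\ell_1,\ell_3)\in\mathbb C^2$ lies on the line
$$\ell'_1X+\ell'_3Y+\ell_2\ell'_2=0.$$
Distinct pairs $(\ell'_1,\ell'_2)$ give distinct lines. The point and the line are therefore independent, and each has atoms of mass at most $1/M$, where $M=\lfloor\varrho^{-2}\rfloor$.

A discrete distribution with atoms at most $1/M$ is a mixture of uniform distributions on $M$-element sets. To see this, lay out its atoms as consecutive intervals in $[0,1)$, and select those meeting a random translate of $\frac1M\mathbb Z$.

By the complex Szemerédi–Trotter theorem of Tóth [16] and Zahl [17], any $M$ points and $M$ lines in $\mathbb C^2$ have at most $CM^{4/3}$ incidences. Hence the conditional probability is at most $CM^{-2/3}\le C\varrho^{4/3}$.

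Combining this with (7) gives $h_{5t^2}(y^{(2r)})\ge\frac43h_t(y^{(r)})-C$, as required. ∎
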